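\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}
\usepackage{xcolor}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\IHom}{\text{\rm I-Hom}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Gau}{\mathrm{Gau}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
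\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title[Developing maps for foliation jets]{Developing maps and the Riemann-Hilbert correspondence for foliation jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bischoff, del Pino and Witte proved that holonomy is a fibration from the topological groupoid of $k$-th order foliations along a compact manifold to a character groupoid, and deduced the isotopy classification of $b^{k+1}$-algebroids.

We give a short and elementary proof of their correspondence, in every codimension, in its categorical, topological and isotopy forms, and with the description of its kernel. The proof rests on two explicit formulas for developing maps. It also shows that the groupoid of foliation jets is, as a space, the product of the pulled-back character groupoid with a contractible space.
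\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The vector fields tangent to a hypersurface $W\subset M$ are the sections of a Lie algebroid, Melrose's $b$-tangent bundle \cite{Mel93}. Tangency of higher order depends on a choice. Scott \cite{Sco16} chooses the $k$-jet of a defining function $z$ for $W$, and his $b^{k+1}$-tangent bundle consists of the vector fields $V$ for which $Vz$ is divisible by $z^{k+1}$. Bischoff, del Pino and Witte \cite{BPW25} placed these examples in the following class.

\begin{definition}\label{def:hs}
A \emph{hypersurface algebroid of $b^{k+1}$-type} is a Lie algebroid over $M$ whose anchor is invertible away from $W$, has image $TW$ along $W$, and has determinant vanishing to order exactly $k+1$ along $W$.
\end{definition}

Write $G_{k,l}$ for the group of $k$-jets of diffeomorphisms of $(\RR^l,0)$, with $k\geq1$, and $G_{k,l}^0$ for its identity component. The linear part of a representation of $\pi_1(W)$ in $G_{k,1}$ defines a line bundle on $W$. Let $\Hom_{\nu_W}(\pi_1(W),G_{k,1})$ be the space of representations for which it is isomorphic to the normal bundle $\nu_W$. The classification \cite[Corollary 8.42]{BPW25} reads as follows.

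\begin{namedtheorem}[Corollary \ref{cor:hs}]
For $W$ compact and connected, the space of isotopy classes of hypersurface algebroids of $b^{k+1}$-type is homeomorphic to $\Hom_{\nu_W}(\pi_1(W),G_{k,1})/G^0_{k,1}$. Scott's algebroids form the class of the trivial representation.
\end{namedtheorem}

The purpose of this paper is to give a simpler proof of this statement and of the general theorem behind it.

\subsection{Riemann-Hilbert correspondence}
The general theorem concerns $k$-th order foliations, that is, involutive $k$-jets of distributions tangent to a submanifold $W$ of any codimension $l$. Its central form is \cite[Theorem 8.35]{BPW25}.

\begin{namedtheorem}[Theorem \ref{thm:top}]
Let $E$ be a vector bundle of rank $l$ over a compact connected manifold $W$. Holonomy is a fibration from the topological groupoid of $k$-th order foliations in $E$ along $W$ onto a full subgroupoid of $G_{k,l}\ltimes\Hom(\pi_1(W),G_{k,l})$. In particular, it induces a homeomorphism of orbit spaces.
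\end{namedtheorem}

We also prove the categorical form, the description of the kernel and the isotopy form. These are Theorems \ref{thm:cat}, \ref{thm:kernel} and \ref{thm:iso} below, and Theorems 8.4, 8.7 and 8.41 in \cite{BPW25}.

\subsection{Developing maps}
On the universal cover $\wt W$, a $k$-th order foliation is the kernel of the jet of an equivariant submersion $f$ to $\RR^l$, its \emph{developing map}. The proofs reduce to two formulas. The first is
\[
\wt\psi=(\wt\pi,f')^{-1}\circ(\wt r,g\circ f),
\]
where $\pi$ is the bundle projection. It lists every isomorphism $\psi$ between two foliations exactly once, in terms of an element $g$ conjugating their holonomies and an arbitrary jet $r$ of a retraction onto $W$. This gives fullness, the fibration property on arrows, and the kernel. The second is
\[
(f^\sigma_y)^{-1}=\sum_{\gamma\in\pi_1(W)}\chi(\gamma y)\;f_{\gamma y}^{-1}\circ\sigma(\gamma),
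\]
where $f_y$ is the restriction of $f$ to the fibre over $y$ and $\chi$ is a cut-off function. It turns $f$ into a developing map with a prescribed holonomy $\sigma$. This gives essential surjectivity and the fibration property on objects. Averaging is possible because equivariance, which is a nonlinear condition on $f$, is a linear condition on its fibrewise inverse.

Beyond these formulas we use only textbook differential topology and the theory of linear differential equations. No result of \cite{BPW25} is assumed.

\subsection{Relation to other work}
The theorems above are due to Bischoff, del Pino and Witte, and we know of no proof of the topological and isotopy forms other than theirs. The sequel \cite{BW26} applies the classification to Poisson geometry. The bijection on isomorphism classes is older. It was found by Francis \cite{Fra23} in codimension one and independently in \cite{BPW23}, and it also follows from the formal classification of Fischer and Laurent-Gengoux \cite{FL24}.

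The proof in \cite{BPW25} passes through flat principal bundles. A diffeomorphism need not preserve the fibres of a tubular neighbourhood, so the functor is built there by factoring morphisms and transporting along paths of tubular neighbourhoods. Its well-definedness uses the contractibility of the space of such neighbourhoods. Essential surjectivity uses a model for $BG_{k,l}$. Local sections are obtained on objects from a triangulation of the representation variety and parametric smoothing, and on arrows by deforming the vector fields that generate the kernel. All of these steps are avoided here, as are the splitting theorems for Lie algebroids and singular foliations. We keep from \cite{BPW25} the definitions, the use of horizontal lifts and polynomial representatives, and the passage to isotopies through the based gauge group. Local first integrals appear in \cite[Section 5]{BPW25}, but are not used there for the classification.

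Our other tools also have precedents. Francis defines holonomy as the monodromy of a covering made of jets of submersions, and a developing map is a section of that covering over $\wt W$. For $r=\pi$, the first formula is the classical proof that holonomy determines a foliation near a compact leaf \cite{Hae58,CC00}. See \cite{LS73} for a topological version of that result, and \cite{LTT17} for a related use of pairs of foliations. Lemma \ref{lem:avg}(b) is a case of the Ehresmann-Thurston principle, which is often proved by induction over an open cover \cite{BG04,Lab05}. Averaging with a cut-off function is a standard device for proper actions, and our use of it resembles Bochner's linearization argument. What we add is the free parameter $r$, the closed formula for $f^\sigma$, and the observation that together they give the whole correspondence.

\section{Jets of foliations}\label{sec:jets}

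In this section we encode $k$-th order foliations by developing maps, and then show how to vary their holonomy.

Fix $k,l\geq 1$ and put $G=G_{k,l}$. Let $(W,x)$ be a connected pointed manifold with universal cover $p:(\wt W,\wt x)\to(W,x)$, on which $\Gamma=\pi_1(W,x)$ acts from the left. The space $\Hom(\Gamma,G)$ has the topology of pointwise convergence. Let $\pi:E\to W$ be a vector bundle of rank $l$, with a \emph{framing} $\phi$, meaning an invertible $k$-jet $(\RR^l,0)\to(E_x,0)$. We put $\wt E=p^*E$, with the action $\gamma(y,e)=(\gamma y,e)$. A general ambient manifold $M\supset W$ is reduced to $E=\nu_W$ by choosing a tubular neighbourhood.

\subsection{$k$-th order foliations}
The word \emph{jet} will mean $k$-jet along the zero section, and juxtaposition of jets denotes composition. In bundle coordinates $(w,z)$, a jet is a polynomial in $z$ of degree at most $k$ whose coefficients are smooth functions of $w$. We topologize jets by $C^\infty$-convergence of the coefficients on compact sets. Over a compact base this is the Whitney topology.

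Consider jets between vector bundles which are the identity on the zero section. By the inverse function theorem, such a jet is invertible exactly when its normal derivative is. By the chain rule, composition and inversion are continuous and preserve smooth dependence on a parameter. Jets $\psi:E\to E'$ and $r:E\to W$ which are the identity on $W$ have unique lifts $\wt\psi$ and $\wt r$ which are the identity on $\wt W$. The lifts commute with $\Gamma$, and conversely a jet of this kind which commutes with $\Gamma$ descends.

Let $J^k\Diff$ be the group of invertible jets $E\to E$ fixing $W$ pointwise. Let $\Ret$ be the space of jets $r:E\to W$ with $r|_W=\id$. It contracts to the point $\pi$ by
\begin{equation}\label{eq:contract}
r_t(e)=r(te),\qquad t\in[0,1].
\end{equation}

Jets of vector fields tangent to $W$ act faithfully, as derivations, on jets of functions. They can therefore be bracketed, and pushed forward by invertible jets.

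\begin{definition}
A \emph{$k$-th order foliation} $F$ is a jet of a distribution which equals $TW$ along $W$ and whose sheaf of sections is closed under the bracket. We write $\Fol$ for the space of $k$-th order foliations in $E$, and $\Tan^k(W,F)$ for the vector fields whose jet is a section of $F$.
\end{definition}

\subsection{Developing maps}
A \emph{defining function} is a jet $f:\wt E\to\RR^l$, vanishing on $\wt W$, whose restrictions to the fibres
\[
f_y:(E_{p(y)},0)\to(\RR^l,0),\qquad y\in\wt W,
\]
are invertible. Let $\ker df$ consist of the jets $V$ of vector fields tangent to $\wt W$ with $Vf=0$. In the coordinates $(w,f)$ it is spanned by the $\partial_{w_i}$, so it is a $k$-th order foliation in $\wt E$. It does not change if $f$ is replaced by $gf$ with $g\in G$.

\begin{definition}
A \emph{developing map} with \emph{holonomy} $\rho\in\Hom(\Gamma,G)$ is a defining function $f$ such that $f_{\wt x}=\phi^{-1}$ and $f\gamma=\rho(\gamma)f$ for all $\gamma\in\Gamma$.
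\end{definition}

The holonomy $\rho(\gamma)=f_{\gamma\wt x}\,\phi$ depends continuously on $f$. The kernel of a developing map is $\Gamma$-invariant, and we identify it with the element of $\Fol$ to which it descends.

\begin{proposition}\label{prop:dev}
The map $f\mapsto\ker df$ is a homeomorphism from the space of developing maps onto $\Fol$. Any defining function with the same kernel as a developing map $f$ equals $gf$ for a unique $g\in G$.
\end{proposition}

\begin{proof}
Let $F\in\Fol$. Since $F$ is transverse to the fibres, each vector field $X$ on $W$ is $\pi$-related to a unique section $X^h$ of $F$. Involutivity and uniqueness give $[X^h,Y^h]=[X,Y]^h$. Jets of functions are the sections of the bundle of finite-dimensional algebras $N=\bigoplus_{i=0}^k\Sym^iE^*$, and so $\nabla_X=X^h$ is a flat linear connection on $N$. It acts by derivations, so its parallel transport consists of algebra isomorphisms.

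As $\wt W$ is simply connected, the $l$ components of $\phi^{-1}$ extend uniquely to parallel sections of $p^*N$. They generate the maximal ideal in the fibre over $\wt x$, hence in every fibre, and so they form a defining function $f$. The foliations $F$ and $\ker df$ have the same horizontal lifts, so they are equal.

Let $h$ be any defining function with kernel $F$, and put $g=h_{\wt x}\,\phi$. Then $h$ and $gf$ are parallel and agree over $\wt x$, so $h=gf$. No other $g$ has this property. Taking $h=f\gamma$ gives $f\gamma=\rho(\gamma)f$, and $\rho$ is a homomorphism by uniqueness. Thus $f$ is a developing map, and it is the only one with kernel $F$.

It remains to check continuity. In bundle coordinates $F$ is given by the jets $a_{ij}$ in $\partial_{w_i}^h=\partial_{w_i}+\sum_ja_{ij}\partial_{z_j}$, and $\nabla f=0$ reads
\[
\partial_{w_i}f+\sum_ja_{ij}\,\partial_{z_j}f=0\qquad\text{modulo terms of degree $>k$ in $z$}.
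\]
Inverting the matrix $\partial_zf$ expresses the $a_{ij}$ continuously in terms of $f$. Conversely, along paths from $\wt x$ this is a linear ordinary differential equation for the coefficients of $f$. These therefore depend continuously on $F$, uniformly on compact sets, and differentiating the equation gives the same for all their derivatives.
\end{proof}

We write $f_F$ for the developing map of $F$ and $\rho_F$ for its holonomy.

\subsection{Varying the holonomy}

\begin{lemma}\label{lem:avg}
Let $f$ be a developing map for $(E,\phi)$ with holonomy $\rho$.
\begin{itemize}
\item[(a)] Every $\sigma\in\Hom(\Gamma,G)$ with the same linear part as $\rho$ is the holonomy of a developing map $f^\sigma$ for $(E,\phi)$.
\item[(b)] If $W$ is compact, so is every $\sigma$ in a neighbourhood of $\rho$. Moreover, $f^\sigma$ depends continuously on $\sigma$, and $f^\rho=f$.
\end{itemize}
\end{lemma}

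\begin{proof}
Take a locally finite partition of unity on $W$ whose members are compactly supported in coordinate balls, with only one member non-zero at $x$. Lift each member to a single sheet of $\wt W$, using the sheet through $\wt x$ for that one, and let $\chi$ be the sum of the lifts. Then $\sum_\gamma\chi(\gamma y)=1$, the sum is locally finite, and $\chi(\gamma\wt x)=0$ for $\gamma\neq1$.

The $k$-jets $(\RR^l,0)\to(E_{p(y)},0)$ form a vector space, on which precomposition with an element of $G$ is linear. For any $\sigma\in\Hom(\Gamma,G)$ we define in this space
\begin{equation}\label{eq:avg}
u^\sigma_y=\sum_{\gamma\in\Gamma}\chi(\gamma y)\;f_{\gamma y}^{-1}\,\sigma(\gamma).
\end{equation}
Then $u^\sigma_{\wt x}=\phi$, and for $\delta\in\Gamma$ we have
\begin{equation}\label{eq:equiv}
u^\sigma_{\delta y}\,\sigma(\delta)=\sum_{\gamma\in\Gamma}\chi(\gamma\delta y)\;f_{\gamma\delta y}^{-1}\,\sigma(\gamma\delta)=u^\sigma_y.
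\end{equation}
Hence $f^\sigma_y=(u^\sigma_y)^{-1}$ is a developing map with holonomy $\sigma$, provided that every $u^\sigma_y$ is invertible.

Since $f_{\gamma y}=\rho(\gamma)f_y$, we have $u^\rho_y=f_y^{-1}$. The linear part of $u_y^\sigma$ depends on $\sigma$ only through its linear part, and (a) follows. For (b), only finitely many $\gamma$ contribute to \eqref{eq:avg} over a compact set, so $u^\sigma$ is continuous in $\sigma$. By \eqref{eq:equiv}, invertibility need only be checked on a compact set whose translates cover $\wt W$. It is therefore an open condition on $\sigma$.
\end{proof}

\section{The Riemann-Hilbert correspondence}\label{sec:RH}

We first treat the correspondence as a functor, then add the topologies, and finally restrict to isotopies.

\subsection{The Riemann-Hilbert functor}
Here $W$ need not be compact. The objects of the groupoid $J^k\underline{\Fol}(W,l)$ are the pairs $(M,F)$, with $M$ a germ of manifold containing $W$ in codimension $l$ and $F$ a $k$-th order foliation in $M$. Its arrows are the invertible jets $\psi$ which fix $W$ pointwise and satisfy $\psi_*F=F'$. Choose a tubular neighbourhood and a framing for each $M$, so that $M$ becomes a framed vector bundle.

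On objects we set $RH(F)=\rho_F$. If $\psi:(E,F)\to(E',F')$ is an arrow, then $f_{F'}\wt\psi$ is a defining function with kernel $F$. By Proposition \ref{prop:dev} there is a unique $g\in G$ with
\begin{equation}\label{eq:RH}
f_{F'}\,\wt\psi=g\,f_F,
\end{equation}
and we set $RH(\psi,F)=g$. Uniqueness shows that $RH$ respects composition. Since $\wt\psi$ commutes with $\Gamma$, we have $\rho_{F'}=g\rho_Fg^{-1}$. Thus $RH$ is a functor to the action groupoid of $G$ on $\Hom(\Gamma,G)$. Applying \eqref{eq:RH} to identity maps shows that other choices of tubular neighbourhoods and framings give a naturally isomorphic functor.

\begin{theorem}\label{thm:cat}
The functor $RH:J^k\underline{\Fol}(W,l)\to G\ltimes\Hom(\Gamma,G)$ is full and essentially surjective. More precisely, if $\rho_{F'}=g\rho_Fg^{-1}$ and $r\in\Ret$, there is exactly one arrow $\psi:(E,F)\to(E',F')$ with $RH(\psi,F)=g$ and $\pi'\psi=r$. It is given by
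\begin{equation}\label{eq:arrow}
\wt\psi=(\wt\pi',f_{F'})^{-1}\circ(\wt r,g f_F).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Fullness.} The jets $(\wt\pi',f_{F'})$ and $(\wt r,gf_F)$ take values in $\wt W\times\RR^l$. They are the identity on $\wt W$ and have invertible normal derivatives, so they are invertible. Both intertwine $\gamma\in\Gamma$ with $(y,z)\mapsto(\gamma y,\rho_{F'}(\gamma)z)$. The right-hand side of \eqref{eq:arrow} therefore commutes with $\Gamma$, and descends to an invertible jet $\psi$. Now \eqref{eq:arrow} is equivalent to the two equations $\pi'\psi=r$ and \eqref{eq:RH}. The latter says precisely that $\psi_*F=F'$ and $RH(\psi,F)=g$.

\emph{Step 2: Essential surjectivity.} Let $\sigma\in\Hom(\Gamma,G)$ have linear part $\rho$. Let $E_\rho$ be the quotient of $\wt W\times\RR^l$ by the action $\gamma(y,z)=(\gamma y,\rho(\gamma)z)$, framed by $z\mapsto[\wt x,z]$. Then $f_y[y,z]=z$ is a developing map with holonomy $\rho$, and Lemma \ref{lem:avg}(a) gives one with holonomy $\sigma$.
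\end{proof}

Every element of $J^k\Diff$ is represented by a germ of diffeomorphism (Lemma \ref{lem:rep}), so the next statement determines the kernel of $RH$.

\begin{theorem}\label{thm:kernel}
Let $F\in\Fol$, let $\Psi$ be a germ of diffeomorphism along $W$ fixing $W$ pointwise, and let $\psi$ be its jet. The following are equivalent.
\begin{itemize}
\item[(a)] $\psi_*F=F$ and $RH(\psi,F)=1$.
\item[(b)] $\Psi$ is the germ of the time-$1$ flow of a time-dependent vector field $V_t\in\Tan^k(W,F)$ vanishing along $W$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $f=f_F$, so that (a) means $f\wt\psi=f$. Let $V_t$ be any time-dependent vector field vanishing along $W$, and let $\psi_t$ be the jet of its flow. Then
\[
\tfrac{d}{dt}\big(f\wt\psi_t\big)=(\wt V_tf)\circ\wt\psi_t.
\]
Hence $V_t\in\Tan^k(W,F)$ for all $t$ if and only if $f\wt\psi_t=f$ for all $t$. In particular (b) implies (a).

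Assume (a). Put $r=\pi\psi$, and define $\wt\psi_t=(\wt\pi,f)^{-1}(\wt r_t,f)$ with $r_t$ as in \eqref{eq:contract}. By Theorem \ref{thm:cat} this gives a smooth path $\psi_t$ from $\id$ to $\psi$ with $f\wt\psi_t=f$. By Lemma \ref{lem:rep}(a), it is the jet of a flow which fixes $W$ and ends at the germ $\Psi$. The criterion above gives (b).
\end{proof}

\begin{remark}\label{rem:same}
Our functor agrees with the one in \cite{BPW25}. The flows of the lifts $X^h$ preserve $f_F$. So the frames $(f_F)_y^{-1}$ form the parallel section through $\phi$ of the bundle $\Fr^k(E)$ of $k$-jets of frames, and $\rho_F$ is its monodromy. To an arrow $\psi$, \cite[Definition 8.23]{BPW25} assigns the fibre-preserving jet $a=T\,\nu(\psi)$, which is then read at $x$ through the framings. Here $\nu(\psi)$ is the normal derivative. The jet $T$ is the parallel transport in $t$ for the pullback of $F'\times[0,1]$ by a path $\Phi_t$ of tubular neighbourhoods from $\psi\,\nu(\psi)^{-1}$ to $\id$. That pullback has $f_{F'}\wt\Phi_t$ as a defining function, so $f_{F'}\wt T=f_{F'}\wt\Phi_0$. Hence $f_{F'}\wt a=f_{F'}\wt\psi=gf_F$, and $\phi'^{-1}a_x\phi=g$.
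\end{remark}

\subsection{The topological Riemann-Hilbert functor}
From now on $W$ is compact and $(E,\phi)$ is fixed. We recall the terminology of \cite{BPW25}. A continuous map is a \emph{topological submersion} if a continuous local section passes through every point of its domain. Let $R:\mathcal H\to\mathcal G$ be a continuous functor between topological groupoids. The \emph{pullback} of $\mathcal G$ is the space of triples $(n',g,n)$, where $n,n'$ are objects of $\mathcal H$ and $g:R(n)\to R(n')$. The functor $R$ is a \emph{fibration} if its map on objects and the map $R^!$ from $\mathcal H$ to the pullback, $(h:n\to n')\mapsto(n',R(h),n)$, are surjective topological submersions.

A fibration induces a homeomorphism of orbit spaces. Indeed, it is open and onto on objects, and two objects are isomorphic exactly when their images are. Its \emph{kernel} is the preimage under $R^!$ of the triples $(n,1,n)$. Local sections of $R^!$ restrict to local sections of the kernel, which is thus a bundle of topological groups in the sense of \cite{BPW25}.

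To describe the target of $RH$, put
\[
\Hom_{(E,\phi)}=\{\rho_F: F\in\Fol\},\qquad \Gau=\{a\in J^k\Diff:\pi a=\pi\}.
\]
The group $\Gau$ is the gauge group of $\Fr^k(E)$. Let $G(\phi)$ be the image of the homomorphism $\ev:\Gau\to G$, $a\mapsto\phi^{-1}a_x\phi$. Restricting \eqref{eq:RH} to the fibre over $\wt x$ gives $RH(a,F)=\ev(a)$, so $G(\phi)$ preserves $\Hom_{(E,\phi)}$. By Theorem \ref{thm:cat} with $r=\pi$, any element of $G$ conjugating one point of $\Hom_{(E,\phi)}$ to another lies in $G(\phi)$. Thus $G(\phi)\ltimes\Hom_{(E,\phi)}$ is a full subgroupoid of $G\ltimes\Hom(\Gamma,G)$. It is denoted $\underline{\mathrm{Rep}}_{(\Fr^k(E),\phi)}(\Gamma,G)$ in \cite{BPW25}, and its pullback is
\[
\Pcal=\{(F',g,F)\in\Fol\times G\times\Fol:\ \rho_{F'}=g\rho_Fg^{-1}\}.
\]

\begin{theorem}\label{thm:top}
The functor
\[
RH:J^k\Diff\ltimes\Fol\to G(\phi)\ltimes\Hom_{(E,\phi)}
\]
is a fibration of topological groupoids, with kernel given by Theorem \ref{thm:kernel}. In particular, the two orbit spaces are homeomorphic. Moreover, the map
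\begin{equation}\label{eq:product}
J^k\Diff\times\Fol\to\Pcal\times\Ret,\qquad(\psi,F)\mapsto\big(RH^!(\psi,F),\,\pi\psi\big)
\end{equation}
is a homeomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dev} we may replace foliations by their developing maps. The map $F\mapsto\rho_F$ is then continuous, and Lemma \ref{lem:avg}(b) provides a local section through every point.

Given $(\psi,F)$, put $h=f_F\wt\psi^{-1}$. By \eqref{eq:RH}, the element $g=RH(\psi,F)$ equals $(h_{\wt x}\phi)^{-1}$, and $f_{\psi_*F}=gh$. So the action of $J^k\Diff$, the functor $RH$ and the map \eqref{eq:product} are continuous. By Theorem \ref{thm:cat} the last map is bijective, and its inverse is the continuous expression \eqref{eq:arrow}. It identifies $RH^!$ with the projection $\Pcal\times\Ret\to\Pcal$, which is a surjective topological submersion.
\end{proof}

\subsection{Isotopy classification}
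Let $W\subset M$ have tubular neighbourhood $E=\nu_W$. Let $\Diff_0(M,W)$ be the identity component of the group of diffeomorphisms of $M$ fixing $W$ pointwise, and let $J^k\Diff_0$, $\Gau^0$ and $G^0$ be the identity components of $J^k\Diff$, $\Gau$ and $G$. Following \cite{BPW25}, we put
\[
\Gau_*=\ker(\ev),\qquad\Gau^0_*=\Gau^0\cap\Gau_*,\qquad\IHom=\Fol/\Gau^0_*.
\]

The group $\Gau$ is open in the locally convex space of sections of $\bigoplus_{i=1}^k\Sym^iE^*\otimes E$, so $\Gau^0$ is open in $\Gau$. Trivialize $E$ near $x$, with fibre $E_x$, and take a bump function $\beta$ supported there with $\beta(x)=1$. Then $g\mapsto\id+\beta\cdot(\phi g\phi^{-1}-\id)$ is a local section of $\ev:\Gau^0\to G^0$ through the identity. This homomorphism is therefore open and onto, with kernel $\Gau_*^0$. Consequently $\ev(a)\cdot[F]=[a_*F]$, for $a\in\Gau^0$, defines a continuous action of $G^0$ on $\IHom$.

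\begin{theorem}\label{thm:iso}
The space $\IHom$ is a principal covering of $\Hom_{(E,\phi)}$ with group $D=\Gau_*/\Gau^0_*$. The assignments $F\mapsto[F]$ and $(\Psi,F)\mapsto RH(j^k\Psi,F)$ define a fibration
\[
RH^0:\Diff_0(M,W)\ltimes\Fol\to G^0\ltimes\IHom.
\]
In particular, the space of isotopy classes of $k$-th order foliations is homeomorphic to $\IHom/G^0$. A pair $(\Psi,F)$ lies in the kernel exactly when the germ of $\Psi$ satisfies Theorem \ref{thm:kernel}(b).
\end{theorem}

\begin{proof}
Restricting \eqref{eq:product} to $r=\pi$ gives a homeomorphism
\begin{equation}\label{eq:gauge}
\Gau\times\Fol\to\Pcal,\qquad(a,F)\mapsto(a_*F,\ev(a),F).
\end{equation}

\emph{Step 1: Objects.} Let $s:U\to\Fol$ be a local section of $F\mapsto\rho_F$. The map $(a,\sigma)\mapsto a_*s(\sigma)$ is a homeomorphism from $\Gau_*\times U$ onto the part of $\Fol$ above $U$. Indeed, $a$ is recovered from $F$ by applying the inverse of \eqref{eq:gauge} to $(F,1,s(\rho_F))$. Above $U$, the map $\Fol\to\IHom$ is therefore the projection $\Gau_*\times U\to D\times U$, and $D$ is discrete. So this map is a surjective topological submersion, and $\IHom$ is a covering as claimed.

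\emph{Step 2: Arrows.} The pullback $\Pcal^0$ of $G^0\ltimes\IHom$ consists of the triples $(F',g,F)$ with $g\in G^0$ and $[F']=g\cdot[F]$. By the definition of the action, it is the image of $\Gau^0\times\Fol$ under \eqref{eq:gauge}. For each fixed $F$, the maps \eqref{eq:product} and \eqref{eq:gauge} give a homeomorphism $J^k\Diff\cong\Gau\times\Ret$ sending $\id$ to $(\id,\pi)$. Since $\Ret$ is connected, it sends $J^k\Diff_0$ onto $\Gau^0\times\Ret$. Hence \eqref{eq:product} restricts to the homeomorphism in
\[
\Diff_0(M,W)\times\Fol\xrightarrow{\ j^k\times\id\ }J^k\Diff_0\times\Fol\cong\Pcal^0\times\Ret\longrightarrow\Pcal^0.
\]
Thus $RH^0$ is a well-defined continuous functor, and this composite is $(RH^0)^!$. It is a surjective topological submersion by Lemma \ref{lem:rep}(b). Finally, $(\Psi,F)$ lies in the kernel exactly when condition (a) of Theorem \ref{thm:kernel} holds.
\end{proof}

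\subsection{Classification of hypersurface algebroids}
Now let $l=1$. The anchor of a hypersurface algebroid is injective on sections, so we identify the algebroid with a sheaf of vector fields. As in \cite{BPW25}, the set of these algebroids is topologized by the following bijection.

\begin{lemma}\label{lem:hs}
The map $F\mapsto\Tan^k(W,F)$ is a $\Diff_0(M,W)$-equivariant bijection from $\Fol$ to the set of hypersurface algebroids of $b^{k+1}$-type.
\end{lemma}

\begin{proof}
In coordinates $(w,z)$ where $z$ represents $f_F$, the sheaf $\Tan^k(W,F)$ is freely generated by the commuting vector fields $\partial_{w_i}$ and $z^{k+1}\partial_z$. It is therefore an algebroid of the required type, and $F$ is its sheaf of jets.

Conversely, let $\A$ be such an algebroid, and take coordinates $(w,z)$ with $W=\{z=0\}$. The anchor followed by $dw$ is surjective near $W$. Hence $\A$ has a local frame of the form $\partial_{w_i}+a_i\partial_z$, $b\,\partial_z$, with $a_i|_W=0$. The determinant of the anchor is $b$, which is thus $z^{k+1}$ times a unit. It follows that the jets of sections of $\A$ form a $k$-th order foliation $F$, and that $\A$ contains all vector fields with zero jet. So $\A=\Tan^k(W,F)$. Equivariance holds because the definition of $\Tan^k$ involves no choices.
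\end{proof}

\begin{corollary}\label{cor:hs}
Let $W\subset M$ be a compact connected hypersurface. Holonomy is a homeomorphism from the space of isotopy classes of hypersurface algebroids of $b^{k+1}$-type onto
\[
\Hom_{\nu_W}(\pi_1(W,x),G_{k,1})/G^0_{k,1}.
\]
Scott's $b^{k+1}$-tangent bundles are the algebroids with trivial holonomy. In particular, any two of them are isotopic.
\end{corollary}

\begin{proof}
Take $\phi$ linear. The linear part of $f_F$ identifies $E=\nu_W$ with $E_\rho$, where $\rho$ is the linear part of $\rho_F$. Conversely, suppose that $\sigma$ has linear part $\rho$ and that $E_\rho\cong E$. After multiplication by a constant, this isomorphism matches the framings, so $\sigma\in\Hom_{(E,\phi)}$ by Step 2 in the proof of Theorem \ref{thm:cat}. Hence $\Hom_{(E,\phi)}=\Hom_{\nu_W}(\Gamma,G)$.

The linear part of an element of $\Gau_*$ is a nowhere vanishing function equal to $1$ at $x$, and so it is positive. Thus $\Gau_*$ is convex, $D$ is trivial, and $\IHom=\Hom_{(E,\phi)}$ with $G^0$ acting by conjugation. The first claim now follows from Theorem \ref{thm:iso} and Lemma \ref{lem:hs}.

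Scott's algebroids are those of the form $\Tan^k(W,\ker dz)$, with $z$ the jet of a defining function for $W$ itself. By Proposition \ref{prop:dev}, $F$ has the form $\ker dz$ exactly when $f_F$ is $\Gamma$-invariant, that is, when $\rho_F$ is trivial.
\end{proof}

\appendix

\section{Representatives of jets}

We used the following standard facts to pass from jets to diffeomorphisms.

\begin{lemma}\label{lem:rep}
Every element of $J^k\Diff$ is the jet of a germ of diffeomorphism along $W$. Moreover:
\begin{itemize}
\item[(a)] Let $\psi_t$ be a smooth path in $J^k\Diff$ with $\psi_0=\id$, and let $\Psi$ be a germ representing $\psi_1$. There is a time-dependent vector field vanishing along $W$ whose flow $\Psi_t$ has jet $\psi_t$ and satisfies $\Psi_1=\Psi$ near $W$.
\item[(b)] If $W$ is compact, then $j^k:\Diff_0(M,W)\to J^k\Diff_0$ is a surjective topological submersion.
\end{itemize}
\end{lemma}

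\begin{proof}
Fix a complete Riemannian metric on $E$ and an isomorphism $TE\cong\pi^*(TW\oplus E)$. A germ of map fixing $W$ pointwise has the form $\exp v:e\mapsto\exp_e(v(e))$ for a unique germ of vector field $v$ vanishing along $W$, and the jets of $v$ and $\exp v$ determine each other. So for each $\psi\in J^k\Diff$ there is a unique vector field $v_\psi$, vanishing along $W$ and fibrewise polynomial of degree at most $k$, such that $\exp v_\psi$ has jet $\psi$. It depends continuously on $\psi$, is smooth along smooth paths, and $v_\id=0$. By the inverse function theorem along a submanifold, $\exp v_\psi$ is a diffeomorphism between neighbourhoods of $W$.

(a) Write $\Psi=\exp v$ and put $\Psi_t=\exp\big(v_{\psi_t}+t(v-v_{\psi_1})\big)$. This path runs from $\id$ to $\Psi$, and it has jet $\psi_t$ because $v-v_{\psi_1}$ has zero jet. As before, $(t,e)\mapsto(t,\Psi_t(e))$ is a diffeomorphism between neighbourhoods of $[0,1]\times W$. Take the vector field $\dot\Psi_t\circ\Psi_t^{-1}$ and cut it off away from $W$.

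(b) Let $\beta$ be a compactly supported function on $E$ which equals $1$ near $W$. The maps $\exp(t\beta v_\psi)$, for $t\in[0,1]$, equal the identity outside a fixed compact set, and are $C^1$-close to it when $\psi$ is close to $\id$. Diffeomorphisms form an open set in the strong $C^1$-topology \cite[Chapter 2, \S1]{Hir76}, so these maps then form an isotopy, which extends by the identity to $M$. Thus $S(\psi)=\exp(\beta v_\psi)$ is a continuous local section of $j^k$ with $S(\id)=\id$. The image of $j^k$ is consequently an open connected subgroup of $J^k\Diff$, so it equals $J^k\Diff_0$. A local section through any $\Psi$ is given by $\psi\mapsto\Psi\circ S\big((j^k\Psi)^{-1}\psi\big)$.
\end{proof}

\end{document}
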